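# Exact Bounds Linking Quark and Lepton Observables in the Minimal Modular Flavour Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modular $2O$ model describes 22 quark and lepton observables with 14 real parameters. A joint numerical fit by Ding, Lisi, Marrone and Petcov found it compatible with the data for normal neutrino mass ordering, and found $m_s/m_b$ to be correlated with the lepton observables near the best-fit point. We replace these local correlations by analytic relations, proved without any assumption on the modulus or on the sizes and signs of the couplings. The neutrino masses fix $\theta_{12}$ and $\theta_{13}$ in closed form, with a proved error below $0.003$ rad. The same masses set a lower bound on $\mathcal R\simeq m_s|V_{ud}|/(m_b|V_{cb}|)$. The published best fit lies on this bound, which accounts for the anticorrelation of $m_s/m_b$ with the lepton mixing angles and masses. If the neutrino parameters lie anywhere in their present $5\sigma$ ranges, the model requires $\mathcal R>0.48$, whereas current quark data give $\mathcal R=0.437\pm0.008$. The model with normal ordering is therefore excluded throughout its parameter space.

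## 1 Introduction

The Standard Model does not explain the masses and mixing of its fermions. Modular invariance [2] addresses this problem by making the Yukawa couplings modular forms of one complex field $\tau$. If generalised CP (gCP) symmetry is also imposed [3], the remaining constants are real (see [4] for a review). Economical models obtained in this way include:

i) lepton models with 6 real parameters, based on $S_4'$ [5] and on the binary octahedral group $2O$ [6];

ii) a model of both quarks and leptons with 14 real parameters, based on $2O$ [6].

We know of no viable joint model in this class with fewer parameters. A recent $A_4$ construction, for example, has 17 [7].

Since both sectors depend on the same $\tau$, their observables must be related. Ding, Lisi, Marrone and Petcov [1] studied this in the $2O$ model with a Markov chain fit. Their main result is that $r_{sb}=m_s/m_b$ is strongly anticorrelated with the lepton mixing angles and the neutrino mass scale. They judged the model to agree with the data, apart from pulls of $3.2\sigma$ in $\sin^2\theta_{12}$ and $2.7\sigma$ in $r_{sb}$. Such a fit does not give the functional form of the correlations, and it cannot certify that no better solution exists elsewhere.

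Several kinds of analytic relations are known in other modular models:

i) lepton sum rules at special values of $\tau$ [8], and neutrino mass sum rules [9];

ii) modular invariant holomorphic combinations of lepton observables [10];

iii) relations between down-quark and charged-lepton masses [11, 12].

To our knowledge, no bound tying quark masses and mixing to the neutrino spectrum has been derived in this framework. Here we derive one for the $2O$ model, together with sum rules for the lepton mixing angles, and use them to decide whether the model is viable.

We borrow three ideas. The description of modular forms by two theta constants follows [13]. The triangle picture of neutrino mass sum rules is standard (see, e.g., [14]). The vanishing of $m_e$ at a special ratio of couplings was noticed for the $S_4'$ model in [5]. No numerical scan is used: each number below is either quoted or obtained by evaluating an explicit formula.

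Section 2 puts the model in closed form. Section 3 treats the quarks, the leptons and their combination, and Section 4 gives our conclusions. Two technical points are left to the Appendix.

## 2 The $2O$ model in closed form

We take the mass matrices of [1, 6], with the minimal Kähler potential. They are written with the left-handed fields on the right. Define

$$\theta=\sum_{n\in\mathbb Z}e^{2\pi i\tau n^2},\qquad \varepsilon=\sum_{n\in\mathbb Z}e^{2\pi i\tau(n+1/2)^2},\qquad z=\varepsilon/\theta,\qquad w=1+|z|^2 .$$

In the upper half-plane $\theta\neq0$, $z\ne0$ and $z^4\neq1$. The weight 2 doublet is

$$(Y_1,Y_2)=\theta^4\,(1+z^4,\ 2\sqrt3z^2).$$

The other modular forms are listed in Appendix A. A dot denotes the bilinear product, without complex conjugation. The angle between complex vectors $\mathbf x,\mathbf y$ is $\arccos\big(|\mathbf x^\dagger\mathbf y|/\|\mathbf x\|\|\mathbf y\|\big)$. We write $r_{ab}=m_a/m_b$.

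### 2.1 Lepton sector

With $P=Y^{(5)}_{\widehat{\mathbf 2}'}$, $Q=Y^{(5)}_{\widehat{\mathbf 4}}$ and $K=Y^{(4)}_{\mathbf 3'}$, the mass matrices are

$$M_E=v_d\begin{pmatrix}-g_1^EP_2-\sqrt2g_2^EQ_3&\sqrt3g_2^EQ_1&\sqrt2g_1^EP_1+g_2^EQ_4\\-g_1^EP_1+\sqrt2g_2^EQ_4&-\sqrt2g_1^EP_2+g_2^EQ_3&-\sqrt3g_2^EQ_2\\g_3^EK_1&g_3^EK_3&g_3^EK_2\end{pmatrix},$$

$$M_D=gv_u\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad M_N=\Lambda\begin{pmatrix}-2Y_1&0&0\\0&\sqrt3Y_2&Y_1\\0&Y_1&\sqrt3Y_2\end{pmatrix}.$$

We work in the basis $(1,0,0)$, $(0,1,1)/\sqrt2$, $i(0,1,-1)/\sqrt2$. There the seesaw matrix is proportional to $\mathrm{diag}(1/e_i)$, with

$$e_1=-2(1+z^4),\qquad e_{2,3}=1\pm6z^2+z^4 .$$

Since $\sum e_i=0$, the inverse neutrino masses form a triangle. For cyclic $(i,j,k)$ define

$$x_i=\frac1{m_i^2},\qquad \ell_i=\sqrt{2x_j+2x_k-x_i},\qquad D=\frac12\sum_{i<j}(x_i-x_j)^2. \tag{2.1}$$

Then $x_i\propto|e_i|^2$ and, by the parallelogram law, $\ell_i\propto|e_j-e_k|$. Our formulae for observables are covariant under relabelling, so the states can be ordered by mass afterwards.

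Let $Y_\pm=Y_1\pm iY_2$. Neither vanishes unless the three masses are equal. Writing $\rho=Y_+/Y_-=e^{\xi+i\varphi}$ and $E=Y_+Y_-/\theta^8=1+14z^4+z^8$, we have

$$|e_i|^2=2|E|(\cosh\xi+\cos\varphi_i),\qquad \varphi_i=\varphi,\ \varphi\pm2\pi/3 .\tag{2.2}$$

Inverting this relation gives

$$h\equiv\sinh^2\xi=\frac{(\sum x_i)^2}{4D}-1,\qquad S\equiv|\sin3\varphi|=\frac{3\sqrt3}{2}\,\frac{\prod_{i<j}|x_i-x_j|}{D^{3/2}} .\tag{2.3}$$

The quark bound will depend on $\tau$ only through these two functions of the neutrino masses.

For the charged leptons we introduce

$$\mathbf f=\big(2z,\ z^2-1,\ -i(1+z^2)\big),\qquad \mathbf f^3=(f_1^3,f_2^3,f_3^3),\qquad \mathbf n=\tfrac i2\,\mathbf f\times\mathbf f^3 .$$

These vectors satisfy

$$3f_i^2=e_j-e_k,\qquad e_i=f_k^2-f_j^2,\qquad n_i=\tfrac i2e_if_jf_k,\qquad \mathbf n\cdot\mathbf n=E^2.\tag{2.4}$$

Put $g_0=\sqrt2g_2^E-g_1^E$ and $A=\frac32g_1^E+\frac58g_0$, and let a prime denote $d/dz$. Substituting Appendix A, the third row of $M_E$ is proportional to $\mathbf f$. The first two rows, divided by $v_d\eta^3\theta^7$ with $\eta$ the Dedekind function, are

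$$-A\mathbf f^3-g_0\mathbf n'/8\qquad\text{and}\qquad z\,(-A\mathbf f^3-g_0\mathbf n'/8)+g_0\mathbf n .$$

A unitary rotation of the right-handed fields turns them into

$$\mathbf r_1=\frac{g_0\,\mathbf n}{\sqrt w},\qquad \mathbf r_2=-\frac{Aw\,\mathbf f^3+g_0\,(w\mathbf n'/8-\bar z\,\mathbf n)}{\sqrt w}.\tag{2.5}$$

### 2.2 Quark sector

The quark mass matrices are

$$M_u=v_u\begin{pmatrix}g_1^u\eta^3\theta^3A_u&0\\g_2^uE_4\,(-Y_2,Y_1)&g_3^uE_6\end{pmatrix},\qquad M_d=v_d\begin{pmatrix}B&g_4^dE_4\,(-Y_2,Y_1)^T\\0&g_5^d\end{pmatrix},$$

with the $2\times2$ blocks

$$A_u=\begin{pmatrix}-z^3&-\sqrt3z\\1&\sqrt3z^2\end{pmatrix},\qquad B=g_1^dE_6\,\mathbb 1+g_2^d\eta^{12}\begin{pmatrix}0&1\\-1&0\end{pmatrix}+g_3^dE_4\begin{pmatrix}-Y_1&Y_2\\Y_2&Y_1\end{pmatrix}.$$

Let $\kappa\ge1$ be the ratio of the singular values of $A_u$. From $\mathrm{Tr}\,A_u^\dagger A_u=w^3$, $|\det A_u|=\sqrt3|z||1-z^4|$ and $\ell_i\propto|f_i|^2$ we get

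$$(\kappa+1/\kappa)^2=\frac{(\ell_1+\ell_2+\ell_3)^3}{6\,\ell_1\ell_2\ell_3}.\tag{2.6}$$

Two orthonormal left-handed directions are singled out:

$$\mathbf c_0\propto(Y_1,Y_2,0),\qquad \mathbf t_0\propto(-\bar Y_2,\bar Y_1,0).$$

The third row of $M_u$ annihilates $\mathbf c_0$. To find their images under $M_d$, define the real constants

$$\alpha=\frac{g_1^d}2+\frac{g_2^d}{48\sqrt3}-g_3^d,\qquad \beta=\frac{g_1^d}2-\frac{g_2^d}{48\sqrt3}.$$

In the components $X_\pm=X_1\pm iX_2$, Eq. (A.2) gives

$$(BX)_\mp=\big[(\alpha+g_3^d)Y_\pm^3+\beta Y_\mp^3\big]X_\mp-g_3^d\,Y_\pm^2Y_\mp X_\pm .$$

Insert $X_\pm=Y_\pm$ for $\mathbf c_0$ and $X_\pm=\pm i\,\overline{Y_\mp}$ for $\mathbf t_0$. Up to a common normalisation, a common unitary transformation and overall phases, $M_d\mathbf c_0$ and $M_d\mathbf t_0$ are

$$\begin{aligned}\mathbf C&=\big(-e^{\xi}(\alpha+\beta\rho^{-3}),\ e^{-\xi}(\alpha+\beta\rho^3)\big),\\ \mathbf T&=2g_3^d\cosh\xi\,(e^\xi,e^{-\xi})+(-e^\xi C_1,\ e^{-\xi}C_2).\end{aligned}\tag{2.7}$$

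## 3 Analytic relations among quark and lepton observables

As in [1], we consider normal ordering and neglect the running of the neutrino parameters. Inverted ordering was already rejected numerically [1, 6].

The JUNO results [15] are $\sin^2\theta_{12}=0.3036\pm0.0064$, $\delta m^2=(7.388\pm0.078)\times10^{-5}\,\mathrm{eV}^2$ and $\Delta m^2_{31}=2.509^{+0.027}_{-0.025}\times10^{-3}\,\mathrm{eV}^2$. They give $r\equiv\delta m^2/\Delta m^2_{31}=0.02945\pm0.00044$. From [1] we take $\sin^2\theta_{13}=0.0223^{+0.0007}_{-0.0006}$ and $r_{e\mu}=0.00474\pm0.00004$. The proofs use only the following window, which contains all four $5\sigma$ ranges:

$$\begin{gathered}0.271\le\sin^2\theta_{12}\le0.336,\qquad 0.019\le\sin^2\theta_{13}\le0.026,\\ 0.027\le r\le0.032,\qquad 0<r_{e\mu}\le0.005 .\end{gathered}\tag{L}$$

For the quarks, let $H=V\,\mathrm{diag}(m_d^2,m_s^2,m_b^2)\,V^\dagger$, with $V$ the CKM matrix. The relevant observable is

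$$\mathcal R\equiv\frac{\sqrt{H_{cc}H_{tt}-|H_{ct}|^2}}{|H_{ct}|}\simeq\frac{r_{sb}\,|V_{ud}|}{|V_{cb}V_{tb}|}.\tag{3.1}$$

The last form is accurate to better than $0.1\%$ for the physical masses.

At $M_Z$, the 2024 data set of [16] has $y_s=(3.06\pm0.04)\times10^{-4}$, $y_b=(1.630\pm0.009)\times10^{-2}$, $\sin\theta^q_{12}=0.2251\pm0.0008$ and $\sin\theta_{23}^q=0.04193\pm0.00041$. Adding the errors in quadrature,

$$\mathcal R^{\rm exp}=0.437\pm0.008 .\tag{3.2}$$

This value can be used at the GUT scale, for two reasons.

i) The top Yukawa coupling rescales $r_{sb}$ and $|V_{cb}|$ equally [17]. In the MSSM this leaves $16\pi^2\,d\ln\mathcal R/d\ln\mu\simeq-2y_b^2$. The effect is at the per mille level for $\tan\beta=5$, and it lowers $\mathcal R$ at high scales.

ii) The $\tan\beta$-enhanced threshold corrections cancel in the ratio, by Eqs. (3.6) and (3.8) of [16].

We also need the quark hierarchies, in the weak form

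$$r_{uc}\le0.003,\qquad r_{ct}\le0.004,\qquad 0.035\le\sqrt{H_{cc}/H_{tt}}\le0.05,\qquad \sqrt{H_{uu}/H_{cc}}\le0.15 .\tag{Q}$$

The GUT-scale values of these quantities are about $0.002$, $0.003$, $0.044$ and $0.125$. With the percent-level errors of [16], the window (Q) contains their $5\sigma$ ranges.

### 3.1 Quark-only bound

Let $\psi$ be the angle between $\mathbf C$ and $\mathbf T$, and let $\epsilon=\|\mathbf C\|/\|\mathbf T\|$. For $h,S>0$ define

$$\Theta=\left[\frac{(3+4h)^2}{S^2}+1+\frac1h\right]^{-1/2},\qquad G=3+\frac2{1+2h}-\frac{2\epsilon\sqrt\Omega+2\epsilon^2(5+6h)}{(1+2h)^2},$$

$$\Omega=(1+h)(8h^2+6h-1)^2+\frac{(1-S^2)(6+11h-2h^2-8h^3)^2}{(1+2h)(1+8h+8h^2)-(1+h)(1-S^2)} .$$

**Result 1.** *For all real $g_1^d,g_2^d,g_3^d$ with $\mathbf C,\mathbf T\neq0$ and $G\ge0$,*

$$2\psi\ \ge\ \arcsin\Theta+\arcsin(G\,\Theta).\tag{3.3}$$

*For $\epsilon\to0$ the bound is optimal and reads*

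$$\tan\psi\ \ge\ F(m_1,m_2,m_3)\equiv\tan\left[\frac12\arcsin\Theta+\frac12\arcsin\Big(\frac{5+6h}{1+2h}\,\Theta\Big)\right].\tag{3.4}$$

*Proof.* The idea is that real couplings confine $\mathbf C$ to a circle on the Bloch sphere, while $\mathbf T$ stays near a point off that circle.

Exchanging the two components in (2.7) sends $(\xi,\varphi)\to(-\xi,-\varphi)$, and complex conjugation sends $\varphi\to-\varphi$. We may thus assume $\xi>0$ and $\sin3\varphi=S$. To a two-component vector $\mathbf X$ associate the real unit vector

$$\mathbf N(\mathbf X)=\big(2\,\mathrm{Re}\,X_1\bar X_2,\ 2\,\mathrm{Im}\,X_1\bar X_2,\ |X_1|^2-|X_2|^2\big)/\|\mathbf X\|^2 .$$

The angle between $\mathbf N(\mathbf C)$ and $\mathbf N(\mathbf T)$ is $2\psi$. We measure latitudes about the axis

$$\boldsymbol\nu=(S\sinh3\xi,\ \cos3\varphi\,\sinh3\xi,\ S\cosh\xi),\qquad \|\boldsymbol\nu\|=S\sinh\xi/\Theta .$$

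Because $\alpha$ and $\beta$ are real,

$$\mathrm{Im}\,(e^{3i\varphi}C_1\bar C_2)=-(\alpha^2-\beta^2)S,\qquad e^\xi|C_1|^2-e^{-\xi}|C_2|^2=2(\alpha^2-\beta^2)\sinh3\xi .$$

Eliminating $\alpha^2-\beta^2$ gives $\boldsymbol\nu\cdot\mathbf N(\mathbf C)=-S\sinh\xi$. Hence $\mathbf N(\mathbf C)$ has latitude exactly $-\arcsin\Theta$.

Next decompose $\mathbf T$ along $(e^\xi,e^{-\xi})$ and $(-e^{-\xi},e^\xi)$, both normalised by $\sqrt{2(1+2h)}$. By (2.7) the first component $T_\parallel$ is real. The second satisfies

$$\sqrt{2(1+2h)}\;T_\perp=C_1+C_2=-2\alpha\sinh\xi+2\beta\,(\sinh2\xi\cos3\varphi+iS\cosh2\xi).$$

In particular $|T_\perp|^2\le\|\mathbf C\|^2/(1+2h)$. In these components,

$$\|\mathbf T\|^2\mathbf N(\mathbf T)=(T_\parallel^2-|T_\perp|^2)\frac{(1,0,\sinh2\xi)}{\cosh2\xi}+2T_\parallel\left[\mathrm{Re}\,T_\perp\frac{(\sinh2\xi,0,-1)}{\cosh2\xi}-\mathrm{Im}\,T_\perp\,(0,1,0)\right].$$

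Taking the product with $\boldsymbol\nu$,

$$\boldsymbol\nu\cdot\mathbf N(\mathbf T)=\frac{S\sinh\xi}{1+2h}\left[(5+6h)\Big(1-\frac{2|T_\perp|^2}{\|\mathbf T\|^2}\Big)-\frac{4\,T_\parallel L}{\sqrt{2(1+2h)}\,\|\mathbf T\|^2}\right],\tag{3.5}$$

where $L=\alpha\,(8h^2+6h-1)\cosh\xi+\beta\,(5+6h)\cos3\varphi$.

To bound $L$, complete the square in $\alpha$ in

$$\|\mathbf C\|^2=2\,(\alpha^2\cosh2\xi+2\alpha\beta\cosh\xi\cos3\varphi+\beta^2\cosh4\xi).$$

The Cauchy–Schwarz inequality then gives $L^2\le\Omega\,\|\mathbf C\|^2/[2(1+2h)]$. So (3.5) is at least $GS\sinh\xi$, and the latitude of $\mathbf N(\mathbf T)$ is at least $\arcsin(G\Theta)$. The distance between two points on a sphere is at least their difference in latitude, which proves (3.3).

As the real ratio $\alpha:\beta$ varies, $\mathbf N(\mathbf C)$ covers its whole circle. As $g_3^d\to\infty$ at fixed $\alpha,\beta$, the vector $\mathbf T$ aligns with $(e^\xi,e^{-\xi})$. This proves optimality. ∎

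We now relate $\psi$ to the measured quantity $\mathcal R$.

**Result 2.** *If (Q) holds and $\kappa\le2$, then $|\psi-\arctan\mathcal R|<0.003$ and $\epsilon<0.0502$.*

*Proof.* Let $\mathbf u,\mathbf c,\mathbf t$ be the unit eigenvectors of $M_u^\dagger M_u$. Then $\arctan\mathcal R$ is the angle between $M_d\mathbf c$ and $M_d\mathbf t$. Also $\|M_d\mathbf c\|^2=H_{cc}$, and likewise for $\mathbf u$ and $\mathbf t$.

The first two rows of $M_u$ contribute to $M_u^\dagger M_u$ a matrix $\mathcal G$ supported on the plane of $\mathbf c_0$ and $\mathbf t_0$, with eigenvalues $0,\gamma,\kappa^2\gamma$. The third row adds a positive matrix of rank one. By interlacing, $\gamma\le m_c^2\le\kappa^2\gamma$. Three estimates follow.

i) From $\mathbf u^\dagger\mathcal G\mathbf u\le m_u^2$ we get $|\mathbf u^\dagger\mathbf c_0|,\,|\mathbf u^\dagger\mathbf t_0|\le\kappa\,r_{uc}\le0.006$.

ii) The third row annihilates $\mathbf c_0$, so $m_t^2\,\mathbf t^\dagger\mathbf c_0=\mathbf t^\dagger\mathcal G\mathbf c_0$. Thus $|\mathbf t^\dagger\mathbf c_0|\le\kappa^2r_{ct}^2\le6.4\times10^{-5}$.

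iii) Orthogonality of $\mathbf c_0$ and $\mathbf t_0$ then gives $|\mathbf c^\dagger\mathbf t_0|\le1.1\times10^{-4}$.

Hence $|\mathbf c^\dagger\mathbf c_0|$ and $|\mathbf t^\dagger\mathbf t_0|$ exceed $0.9999$. Using (Q),

$$\frac{\|M_d\mathbf c_0-(\mathbf c^\dagger\mathbf c_0)M_d\mathbf c\|}{\|M_d\mathbf c\|}\le0.006\times0.15+\frac{6.4\times10^{-5}}{0.035}<0.0028 .$$

The analogous ratio for $\mathbf t_0$ is below $6\times10^{-5}$. Both claims follow from the triangle inequality. ∎

The alignment of $\mathbf c_0$ and $\mathbf t_0$ with charm and top is thus forced by the up-quark masses. No other assignment of generations needs to be examined.

### 3.2 Lepton-only sum rules

Define

$$p_i=\frac{x_i}{\ell_iW},\qquad W=\sum_i\frac{x_i}{\ell_i},\qquad \tan^2\theta_{12}^0=\frac{p_2}{p_1},\qquad \sin^2\theta_{13}^0=p_3 .\tag{3.6}$$

By (2.4), the unit vector $\hat{\mathbf n}=\mathbf n/\|\mathbf n\|$ has $|\hat n_i|^2=p_i$.

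It is convenient to use $\zeta=m_1^2/\delta m^2$ and

$$a=\frac{m_1^2}{m_2^2}=\frac\zeta{1+\zeta},\qquad b=\frac{m_1^2}{m_3^2}=\frac{r\zeta}{1+r\zeta}.$$

In these variables,

$$\frac{p_2}{p_1}=a\sqrt{\frac{2a+2b-1}{2+2b-a}},\qquad \frac{p_3}{p_1}=b\sqrt{\frac{2a+2b-1}{2+2a-b}},\qquad \frac1{1+h}=4-\frac{12(a+b+ab)}{(1+a+b)^2}.\tag{3.7}$$

Differentiation shows that both ratios increase with $a$ and with $b$, and hence with $\zeta$ and $r$. The same holds for $h$ when $a\le0.78$ and $b\le0.1$.

**Result 3.** *Assume (L). For arbitrary lepton couplings, even complex ones, the angle between the vectors $(|U_{ei}|)$ and $(\sqrt{p_i})$ is less than $0.0026$. That is,*

$$|U_{ei}|^2\ \propto\ \frac{1}{m_i^2\sqrt{2/m_j^2+2/m_k^2-1/m_i^2}}\tag{3.8}$$

*holds with $|\theta_{13}-\theta^0_{13}|<0.0026$ and $|\theta_{12}-\theta_{12}^0|<0.00264$.*

*Proof.* Let $\mathbf v$ be the unit eigenvector of $M_E^\dagger M_E$ with eigenvalue $m_e^2$, so that $|v_i|=|U_{ei}|$. Let $\vartheta$ be its angle with $\mathbf n$. The vectors of moduli make an angle of at most $\vartheta$. Since $\theta_{13}$ and $\theta_{12}$ are latitude and longitude, for $\vartheta\le0.02$ we have

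$$|\theta_{13}-\theta_{13}^0|\le\vartheta,\qquad|\theta_{12}-\theta_{12}^0|\le\arcsin(\sin\vartheta/\cos\theta_{13})\le1.014\,\vartheta .$$

Put $Z=|wE'/(8E)-\bar z|^2$. Appendix B shows that

$$|\hat{\mathbf n}\cdot\hat{\mathbf n}|=\frac1{1+2Z},\qquad Z\le\frac{1+28h}{48}.\tag{3.9}$$

Measure masses in units of $|v_d\eta^3\theta^7|$. Because $\mathbf f\cdot\mathbf n=\mathbf f^3\cdot\mathbf n=0$ and $\mathbf n'\cdot\mathbf n=EE'$, Eq. (2.5) gives

$$\|M_E\hat{\mathbf n}\|^2=\|\mathbf r_1\|^2\,\frac{1+Z}{(1+2Z)^2}.$$

The left side is at least $m_e^2\cos^2\vartheta+m_\mu^2\sin^2\vartheta$. Moreover $\|\mathbf r_1\|\,|\hat{\mathbf n}\cdot\mathbf v|\le\|M_E\mathbf v\|=m_e$. The couplings now drop out:

$$|\hat{\mathbf n}\cdot\mathbf v|^2\left(\cos^2\vartheta+\frac{\sin^2\vartheta}{r_{e\mu}^2}\right)\le\frac{1+Z}{(1+2Z)^2}\le1 .\tag{3.10}$$

We apply this inequality in three stages.

i) Normal ordering gives $p_1\ge p_2\ge p_3$. So by (L), $|\hat{\mathbf n}\cdot\mathbf v|\ge(|U_{e1}|-|U_{e2}|-|U_{e3}|)/\sqrt3>0.04$. Then (3.10) gives $\vartheta<0.126$.

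ii) We also have $|\hat{\mathbf n}\cdot\mathbf v|\ge|\mathbf v\cdot\mathbf v|-\vartheta\ge2|U_{e1}|^2-1-\vartheta>0.293-\vartheta$. Using this twice gives $\vartheta<0.031$ and then $\vartheta<0.02$.

iii) It follows that $p_2/p_1<0.552$. At $(\zeta,r)=(3.4,\,0.027)$, Eq. (3.7) gives $0.5526$, so $\zeta<3.4$. Hence $a<0.773$, $b<0.099$, $h<0.33$ and $Z<0.2134$. By (3.9), the angle between $\mathbf n$ and its conjugate has cosine $1/(1+2Z)$. The triangle inequality for angles gives

$$|\hat{\mathbf n}\cdot\mathbf v|\ge\frac{\cos\vartheta-2\sqrt{Z(1+Z)}\,\sin\vartheta}{1+2Z}>\frac{0.9794}{1+2Z}.$$

Inserting this in (3.10) yields $\sin^2\vartheta<0.266\,r_{e\mu}^2$, and so $\vartheta<0.0026$. ∎

**Other lepton observables.** These also have closed forms at leading order. We record them for comparison with [1]; no proof below uses them. For $g_0=0$ the electron is massless and $\mathbf v=\hat{\mathbf n}$. If the third row dominates $M_E$, as it does in the fits of [1], the tau direction tends to $\bar{\mathbf f}$. Using $f_in_i\propto e_i$ and $\sum_ie_if_j^2f_k^2=-e_1e_2e_3$, we find in this limit

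$$|U_{\tau i}|^2=\frac{\ell_i}{\sum_j\ell_j},\qquad |J_{CP}|=\frac{\sqrt{2\sum_{i<j}x_ix_j-\sum_i x_i^2}}{2W\sum_j\ell_j},\qquad m_{\beta\beta}=\frac{9\sqrt{x_1x_2x_3}}{W\,\ell_1\ell_2\ell_3}.\tag{3.11}$$

### 3.3 Combined analysis: origin of the correlations and exclusion of the model

Table 1 evaluates (3.4), (3.6) and (3.11). Its last two rows check our formulae against the independent numerical work of [1].

| Input | $\sin^2\theta_{12}$ | $\sin^2\theta_{13}$ | $\sin^2\theta_{23}$ | $\lvert J_{CP}\rvert$ | $m_{\beta\beta}$/meV | $F$ |
|---|---|---|---|---|---|---|
| $m_1=13.3$ meV | 0.303 | 0.0181 | 0.505 | 0.024 | 8.1 | 0.714 |
| $m_1=14.6$ meV | 0.333 | 0.0222 | 0.508 | 0.030 | 9.4 | 0.566 |
| $m_1=16.1$ meV | 0.361 | 0.0270 | 0.511 | 0.036 | 11.0 | 0.434 |
| Best-fit neutrino masses of [1] | 0.344 | 0.0234 | 0.509 | 0.032 | 9.85 | 0.516 |
| Joint fit reported in [1] | 0.344 | 0.0231 | 0.508 | 0.032 | 9.75 | $\mathcal R=0.516$ |

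*Table 1: Leading-order predictions from the neutrino masses alone. The first three rows use the central JUNO splittings. In the last row, $\mathcal R$ is computed from the best-fit quark parameters of [1].*

The joint best fit has $\mathcal R\simeq F$. The data prefer a smaller $\mathcal R$, and the fit stops at the boundary allowed by Result 1. Along that boundary,

$$r_{sb}\simeq\frac{|V_{cb}|}{|V_{ud}|}\,F(m_1,m_2,m_3).\tag{3.12}$$

The signs of the correlations follow from this formula. First write

$$S=\frac{3\sqrt3}2\,\frac{\chi(1-\chi)}{(1-\chi+\chi^2)^{3/2}},\qquad \chi=\frac{1-a}{1-b}=\frac{1+r\zeta}{1+\zeta}.\tag{3.13}$$

Consider the region $h\ge0.19$, $a\le0.78$, $b\le0.1$, $\chi<1/2$, which contains the joint best fit. Raising $m_1$ at fixed splittings raises $h$ and lowers $S$. Both changes lower $\Theta$, since $8(3+4h)>1/h^2$ there, and so they lower $F$. Meanwhile $\theta_{12}^0$ and all three masses grow. Table 1 shows that $\theta_{13}$, $\theta_{23}$, $|J_{CP}|$ and $m_{\beta\beta}$ grow as well. This is the pattern of anticorrelations with $r_{sb}$ found in [1].

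The first three rows of Table 1 reproduce, in turn, the measured $\theta_{12}$, $\theta_{13}$ and $\mathcal R$. They require three different values of $m_1$. We now prove that no choice of parameters reconciles them, keeping all subleading terms.

**Result 4.** *Every point of the model with normal ordering that satisfies (L) and (Q) has*

$$\mathcal R>0.48 .\tag{3.14}$$

*Proof.* The argument has three steps.

i) *The neutrino spectrum.* Result 3 and (L) give

$$p_2/p_1<0.5118,\qquad p_3/p_1=\tan^2\theta_{13}^0/\cos^2\theta_{12}^0>0.0254 .$$

We compare these with values of the increasing functions (3.7).

- At $(\zeta,r)=(3.01,\,0.027)$, $p_2/p_1=0.5121$. Hence $\zeta<3.01$, $a<0.751$ and $b<0.088$.
- At $(\zeta,r)=(2.15,\,0.032)$, $p_3/p_1=0.0249$. Hence $\zeta>2.15$ and $a>0.682$.
- At $(a,b)=(0.751,\,0.059)$, $p_3/p_1=0.0250$. Hence $b>0.059$.

At the lower and upper corners of this box in $(a,b)$, $h$ equals $0.102$ and $0.268$. Also $0.2696<\chi<0.34$, a range on which (3.13) is increasing. Therefore

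$$0.1<h<0.27,\qquad S>0.71 .\tag{3.15}$$

ii) *The up-quark sector.* In units of $1/m_1$ the box gives $0.694<\ell_1<0.824$, $1.169<\ell_2<1.223$ and $1.809<\ell_3<1.856$. The right side of (2.6) decreases with $\ell_1$ here, so

$$(\kappa+1/\kappa)^2<\frac{(0.694+1.223+1.856)^3}{6\times0.694\times1.169\times1.809}<6.25 .$$

Thus $\kappa<2$, and Result 2 applies.

iii) *The down-quark sector.* The quantity $\Theta^{-2}$ decreases with $S$ and is convex in $h$. At $S=0.71$ it is below $34$ for $h=0.1$ and below $37.73$ for $h=0.27$. Hence $\Theta>0.1628$.

Since $1-S^2<1/2$, we have on the range (3.15)

$$\Omega<1.84+\frac{(6+11h)^2}{1+19h+48h^2+32h^3},$$

and the fraction decreases with $h$. So $\Omega<16.62$ for $0.1\le h\le0.2$, and $\Omega<11.48$ for $0.2\le h\le0.27$.

With $\epsilon<0.0502$, the last numerator in $G$ is below $0.443$ on the first interval and below $0.374$ on the second. The resulting lower bounds on $G$ decrease with $h$, so

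$$G>\min\left\{3+\frac2{1.4}-\frac{0.443}{1.4^2},\ \ 3+\frac2{1.54}-\frac{0.374}{1.54^2}\right\}>4.14 .$$

Result 1 now gives

$$2\psi>\arcsin0.1628+\arcsin0.6739>0.9029 .$$

By Result 2, $\arctan\mathcal R>0.4484$, and hence $\mathcal R>0.481$. ∎

The limit (3.14) lies more than five standard deviations above the measured value (3.2). Every point of the 14-dimensional parameter space with normal ordering therefore misses at least one measured quantity by $5\sigma$ or more. This statement is conservative, because it lets all lepton observables sit at the edges of their $5\sigma$ ranges at once.

There is no conflict with the computation of [1]. The older quark inputs used there correspond to $\mathcal R=0.444\pm0.025$, so the same obstruction appeared only as moderate pulls in $r_{sb}$ and $\sin^2\theta_{12}$.

## 4 Conclusions

We have derived analytically the link between quarks and leptons in the 14-parameter modular $2O$ model, which had been known only from a numerical fit. We found that

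i) the neutrino masses determine the moduli of the first row of the lepton mixing matrix through (3.8), with a proved error;

ii) they bound $m_s/(m_b|V_{cb}|)$ from below through (3.3), and the bound is optimal in the hierarchical limit;

iii) the joint fit of [1] lies on this bound, so that (3.12) is the functional form of its main correlation;

iv) present neutrino data force $\mathcal R>0.48$ everywhere in parameter space, against a measured $0.437\pm0.008$.

The last point reverses the earlier conclusion that the model agrees with the data.

The exclusion concerns the model as analysed in [1]: normal ordering, minimal Kähler potential and negligible running of the neutrino parameters. We have not given an analytic proof against inverted ordering. The quoted significance relies on the quark data of [16]. At the central $r_{sb}$, the bound reads $|V_{cb}|<0.0382$ at $M_Z$. The lower values of $|V_{cb}|$ from exclusive decays, near $0.040$, also lie above this limit, although with reduced significance.

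The proof also shows where the model must change. It uses gCP only through the reality of $g_1^d$, $g_2^d$ and $g_3^d$. Making any other coupling complex, or altering the third column of $M_d$, leaves Result 4 intact. A relative phase between $\alpha$ and $\beta$ removes the quark bound at the cost of a fifteenth parameter. The lepton relation (3.8) survives that change. It gives $\sin^2\theta_{12}\simeq0.33$ at the measured $\theta_{13}$, already in tension with JUNO, and further JUNO data will test it directly.

## Appendix

### A Modular forms of $2O$ in terms of theta constants

The multiplets used in Section 2 are

$$\begin{aligned}
Y^{(3)}_{\widehat{\mathbf 4}}&=\eta^3\theta^3\,\big(\sqrt3z^2,\ \sqrt3z,\ -z^3,\ 1\big),\\
Y^{(4)}_{\mathbf 3'}&=\eta^6\theta^2\,\big(\sqrt2z,\ z^2,\ -1\big),\\
Y^{(5)}_{\widehat{\mathbf 2}'}&=\eta^3\theta^7\,\big(1+7z^4,\ z^3(7+z^4)\big),\\
Y^{(5)}_{\widehat{\mathbf 4}}&=\eta^3\theta^7\,\big(-\sqrt3z^2(3+z^4),\ -\sqrt3z(1+3z^4),\ z^3(5-z^4),\ 1-5z^4\big).
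\end{aligned}\tag{A.1}$$

At weight 6 one has $Y^{(6)}_{\mathbf 1}=E_6$, $Y^{(6)}_{\mathbf 1'}=\eta^{12}$ and $Y^{(6)}_{\mathbf 2}=E_4\,(Y_1,Y_2)$, where

$$E_4=Y_+Y_-,\qquad E_6=\frac{Y_+^3+Y_-^3}2,\qquad \eta^{12}=\frac{Y_+^3-Y_-^3}{48\sqrt3\,i}.\tag{A.2}$$

To verify these identities, and the one for $(Y_1,Y_2)$, use the classical transformations

$$\begin{aligned}\tau\to\tau+1:&\quad(\theta,\varepsilon,\eta)\to(\theta,\ i\varepsilon,\ e^{i\pi/12}\eta),\\ \tau\to-1/\tau:&\quad(\theta,\varepsilon,\eta)\to\sqrt{-i\tau}\,\Big(\frac{\theta+\varepsilon}{\sqrt2},\ \frac{\theta-\varepsilon}{\sqrt2},\ \eta\Big).\end{aligned}$$

Each right-hand side is a polynomial in $\theta,\varepsilon,\eta$. By substitution, it transforms with the stated weight and representation in the basis of [1]. Each of these spaces of modular forms is one-dimensional (Table 1 of [6]). The leading Fourier coefficients agree with those in [1], which fixes the normalisation.

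### B Proof of Eq. (3.9)

The vector

$$\mathbf s=\frac{\mathbf f'}2-\frac{\bar z\,\mathbf f}w=\frac{(1-|z|^2,\ 2\,\mathrm{Re}\,z,\ 2\,\mathrm{Im}\,z)}w$$

is real. Together with $\mathbf f/(\sqrt2w)$ and $\bar{\mathbf f}/(\sqrt2w)$ it forms an orthonormal basis of $\mathbb C^3$.

Differentiating $\mathbf f^3\cdot\mathbf f=2E$ gives $\mathbf f^3\cdot\mathbf s=(2/w)(wE'/8-\bar zE)$. Lagrange's identity then yields

$$4\|\mathbf n\|^2=2w^2|\mathbf f^3\cdot\mathbf s|^2+|\mathbf f^3\cdot\mathbf f|^2=4|E|^2(1+2Z).$$

Since $\mathbf n\cdot\mathbf n=E^2$, this is the first statement in (3.9).

For the second, rescale $\mathbf f\to\mathbf f/w$, and rescale $e_i$, $\mathbf n$ and $E$ according to their degrees in $\mathbf f$. Completeness of the basis gives $\lambda_i\equiv|f_i|^2=1-s_i^2$. The parallelogram law gives $|e_i|^2=2\lambda_j^2+2\lambda_k^2-\lambda_i^2$.

Let $\sigma_2$ and $\sigma_3$ be the elementary symmetric functions of the $s_i^2$, whose sum is 1. The sum and the squared differences of the three equations (2.2) give

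$$|E|\cosh\xi=1-\sigma_2,\qquad |E|^2=(1-\sigma_2)^2-12\sigma_3 .$$

Thus $(1-\sigma_2)^2=(1+h)|E|^2$ and $12\sigma_3=h|E|^2$. From (2.4),

$$4\|\mathbf n\|^2=\sum_i|e_i|^2\lambda_j\lambda_k=4-6\sigma_2-4\sigma_2^2+6\sigma_3=\tfrac{25}6(1-\sigma_2)^2-\tfrac16(1-7\sigma_2)^2+6\sigma_3 .$$

Dropping the negative square gives $1+2Z\le(25+28h)/24$, as required. ∎
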